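# Optimal Coresets for Robust Geometric Median in Fixed and High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study coresets for the geometric median of $n$ points in $\mathbb R^d$ with $m\le n/4$ outliers. Fang, Huang and Yang gave $\varepsilon$-coresets of size $\tilde O(\varepsilon^{-2}\min\{\varepsilon^{-2},d\})$ and found the optimal size for $d=1$. We determine the optimal size, up to logarithmic factors, for every fixed $d$ and every outlier fraction $\mu=m/n\le 1/4$. It is
$$\tilde\Theta\big(\varepsilon^{-\frac d{d+1}}+\mu\varepsilon^{-1}\big)\ \text{ for } d\le3,\qquad \tilde\Theta\Big(\varepsilon^{-\frac d{d+1}}+\mu^{\frac{d^2+3}{(d-1)(d+3)}}\varepsilon^{-\frac{2d}{d+3}}\Big)\ \text{ for } d\ge4 .$$
For arbitrary $d$, we construct a coreset of size $O(\varepsilon^{-2})$ in $O(nd)$ time. This bound has no logarithmic factor and is optimal up to a constant in high dimension.

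## 1 Introduction

The geometric median of a dataset $P\subset\mathbb R^d$ is a center $c$ with the smallest total Euclidean distance to $P$. A few remote points can dominate this total, so it is common to let each center disregard the points farthest from it.

**Robust geometric median.** Let $P$ have $n$ points, and let $|\cdot|$ denote the Euclidean norm. Following [CKMN01], the cost of $c$ with $m$ outliers is
$$\mathrm{cost}^{(m)}(P,c)=\min_{L\subseteq P,\ |L|=m}\ \sum_{p\in P\setminus L}|p-c| .$$
The case $m=0$ is called the vanilla problem.

**Coreset.** An $\varepsilon$-coreset is a weighted subset of $P$ that preserves this cost at every center within a factor $1\pm\varepsilon$. For the vanilla problem the optimal size is $\tilde\Theta(\varepsilon^{-d/(d+1)})$ in fixed dimension [HHHW23, AS24] and $\tilde\Theta(\varepsilon^{-2})$ in high dimension [CSS21, CLSS22]. In size bounds, a tilde hides powers of $\log(2/\varepsilon)$.

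For the robust problem, Fang, Huang and Yang [FHY25] showed that the size need not grow with $m$ when $n\ge4m$. Their bound is $\tilde O(\varepsilon^{-2}\min\{\varepsilon^{-2},d\})$. On the line they obtained the tight bound $\tilde\Theta(\varepsilon^{-1/2}+\frac mn\varepsilon^{-1})$, and they left higher dimensions open. The later theorem of Huang, Li and Wu [HLW26] gives $O(m)+\tilde O(\varepsilon^{-2})$ for one center, which is no improvement when $m$ is large. This leaves the following question.

> *For $d\ge2$, how large must a coreset be, as a function of $\varepsilon$ and the outlier fraction?*

### 1.1 Our contributions

Write $\mu=m/n$ and define
$$\Phi=\varepsilon^{-\frac d{d+1}}+\mu^{\alpha}\varepsilon^{-\beta},\qquad(\alpha,\beta)=\begin{cases}(1,1)&d\le3,\\[2pt] \Big(\frac{d^2+3}{(d-1)(d+3)},\ \frac{2d}{d+3}\Big)&d\ge4.\end{cases}$$

**Theorem 1.1 (Optimal coreset in fixed dimension).** *Fix $d\ge1$. Let $\varepsilon\in(0,1)$ and $0\le m\le n/4$. Every dataset of $n$ points in $\mathbb R^d$ has an $\varepsilon$-coreset of size $\tilde O(\Phi)$. If $n\ge2^{d+2}\varepsilon^{-2}$, some such dataset requires size $\Omega(\Phi/\log(2/\varepsilon))$. Hidden constants and logarithmic exponents depend only on $d$.*

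The upper bound improves the previous $\tilde O(\varepsilon^{-2})$ polynomially for every fixed $d\ge2$. It is an existence statement, and we do not analyze its running time.

The theorem also shows when outliers begin to matter. The second term of $\Phi$ overtakes the vanilla term at $\mu=\varepsilon^{1/(d+1)}$ for $d\le3$, and at $\mu=\varepsilon^{d(d-1)^2/((d+1)(d^2+3))}$ for $d\ge4$. The outlier term $\mu/\varepsilon$ of [FHY25] stays tight up to dimension three and no further.

**Theorem 1.2 (Optimal dimension-free coreset).** *Let $d\ge1$, $\varepsilon\in(0,1)$ and $0\le m\le n/4$. A randomized $O(nd)$-time algorithm returns, with probability at least $0.9$, an $\varepsilon$-coreset of size $O(\varepsilon^{-2})$. Some dataset requires size $\Omega(\min\{n,d,\varepsilon^{-2}\})$. All constants are absolute.*

The new part is the upper bound. The lower bound uses the standard vanilla instance [CLSS22].

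| Dimension | Prior results | This paper |
|---|---|---|
| $d=1$ | $\tilde\Theta(\varepsilon^{-1/2}+\mu\varepsilon^{-1})$ [FHY25] | the same |
| $d=2,3$ | $\tilde O(\varepsilon^{-2})$ and $\Omega(\varepsilon^{-1/2}+\mu\varepsilon^{-1})$ [FHY25] | $\tilde\Theta(\varepsilon^{-d/(d+1)}+\mu\varepsilon^{-1})$ |
| fixed $d\ge4$ | as for $d=2,3$ | $\tilde\Theta(\varepsilon^{-d/(d+1)}+\mu^\alpha\varepsilon^{-\beta})$ |
| $d\ge\varepsilon^{-2}$ | $\tilde O(\varepsilon^{-4})$ [FHY25]; $O(m)+\tilde O(\varepsilon^{-2})$ [HLW26] | $\Theta(\varepsilon^{-2})$ |

*Table 1. Coreset sizes for $n\ge4m$ and $n$ sufficiently large.*

### 1.2 Technical overview

Both proofs use the standard dual form of a trimmed sum, which also underlies [HLW26]. It reduces the task to preserving sums of the truncated distances $\min\{|p-c|,\lambda\}$.

**Overview for Theorem 1.1.** We repeatedly delete points by partial coloring. A partial coloring can preserve a linear space of functions exactly, so its error depends on how well that space approximates the truncated distances. The difficult part is the hinge $(|p-c|-\lambda)_+$. Hinges lead to the exponent $2d/(d+3)$, known from the approximation of zonoids [BLM89, Mat96, Sie23].

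The dependence on $\mu$ comes from our main new tool, Lemma 3.8. It treats hinges that are positive on only about a $\mu$ fraction of the weight. We sort points by the largest height $h$ that such a hinge attains on them. We cover each layer by $O(h^{-(d-1)/2})$ thin boxes, in the manner of polytope approximation [Dud74, BI75]. Inside a box we approximate a *random* hinge using the monotonicity of its expected gradient. A minimax argument then handles all hinges at once.

For the lower bound, a heavy point at the origin forces $\lambda=|c|$. This makes the robust cost linear in the remaining data. Inversion turns the spheres through the origin into hyperplanes, and we store independent bits in about $1/\mu$ thin caps of a paraboloid. A counting argument finishes the proof.

**Overview for Theorem 1.2.** As in [FHY25], we split the data at an approximate center and sample the outliers uniformly. Their analysis approximates the weight of every ball, which costs a factor depending on the dimension. We instead bound the *change* in truncated distance as the center moves, divided by the length of the move. These normalized changes are built from monotone functions of one variable, so a single maximal inequality controls all scales.

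### 1.3 Other related work

**Coresets for robust clustering.** Bounds for $k$ centers with an additive term depending on $m$ appear in [HJLW23, HLLW25, JL25, HJLW25, HLW26]. The nearly tight bounds of [HLW26] concern coresets that serve all outlier budgets up to $m$ at once, where $\Omega(m)$ points are necessary. Like [FHY25], we fix the budget.

**Related sampling and sketching problems.** Carmel, Krauthgamer and Petruschka [CKP26] show that $O(\varepsilon^{-2}\log(1/\varepsilon))$ uniform samples preserve differences of vanilla costs. They embed into $\ell_1$, and our Gaussian projection in Section 4 is a form of that idea. Zonoid exponents also govern subspace sketches in fixed dimension [LLW23]. Lower bounds that combine a well-conditioned kernel with counting appear in [LWW21, HLW26].

## 2 Preliminaries

Datasets are multisets, and the size of a coreset is its number of distinct points. We divide all weights by $n$. A weighted set is thus a finite set $X$ with weights $w_p\ge0$ of total $1$. Throughout, $\mu\le1/4$ and $t_+=\max\{t,0\}$.

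**Definition 2.1 (Cost of a weighted set).**
$$F_w(c)=\min\Big\{\sum_pv_p|p-c| :\ 0\le v\le w,\ \sum_pv_p=1-\mu\Big\}.$$
Uniform weights on $P$ give $F_P(c)=\mathrm{cost}^{(m)}(P,c)/n$.

**Definition 2.2 (Coreset).** A weighted set $w$ supported on $P$ is an *$\varepsilon$-coreset* if $F_w(c)\in(1\pm\varepsilon)F_P(c)$ for all $c\in\mathbb R^d$.

Up to scaling, these are the definitions of [FHY25]. Put
$$f_{c,\lambda}(p)=\min\{|p-c|,\lambda\},\qquad G_w(c,\lambda)=\sum_pw_pf_{c,\lambda}(p)-\mu\lambda .$$
Call $\lambda\ge0$ a *threshold* of $w$ at $c$ if $w(|p-c|>\lambda)\le\mu\le w(|p-c|\ge\lambda)$.

**Lemma 2.3 (Thresholds).**

*(a) $F_w(c)=\max_{\lambda\ge0}G_w(c,\lambda)$. Every threshold $\lambda$ attains the maximum and satisfies $\lambda\ge F_w(c)$.*

*(b) If $r$ is a threshold at the origin, every $c$ has a threshold $\lambda$ with $\big|r-|c|\big|\le\lambda\le r+|c|$.*

*(c) $|c|\le2(F_w(c)+F_w(0))$.*

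*Proof.* (a) For feasible $v$, we have $\sum w_pf_{c,\lambda}(p)\le\sum v_p|p-c|+\sum(w_p-v_p)\lambda$, and the last sum is $\mu\lambda$. If $\lambda$ is a threshold, some feasible $v$ keeps all weight at distance less than $\lambda$ and none at distance greater than $\lambda$. This $v$ gives equality and has cost at most $\lambda$.

(b) The thresholds form a nonempty closed interval. Its left end is the least $\lambda$ satisfying the first defining inequality, and its right end is the supremum of those satisfying the second. The first holds at $r+|c|$. The second holds at $r-|c|$ because $w(|p|\ge r)\ge\mu$, and at $|c|-r$ because $w(|p|\le r)\ge1-\mu\geq\mu$.

(c) The optimal $v$ for $c$ and for $0$ share weight at least $1-2\mu\ge1/2$. Apply the triangle inequality on the shared weight. ∎

We will also use the elementary bound
$$|f_{c,\lambda}(p)-f_{0,r}(p)|\le|c|\qquad\text{whenever }|\lambda-r|\le|c|.\tag{1}$$

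## 3 Optimal coreset size when $d$ is fixed

In this section constants may depend on $d$. We first describe one reduction step. Its input is a weighted set $(X,w)$ of $N$ distinct points with positive weights, where $N$ exceeds a large constant. Within this step, $\tilde O$ hides powers of $\log N$. The target error is
$$\delta(N)=N^{-1-1/d}+(\mu^\alpha/N)^{1/\beta}.$$

**Inliers and outliers.** Write $F=F_w$. Translate so that the origin minimizes $F$, and let $a=F(0)$. By Lemma 2.3(c),
$$F(c)\ge\max\{a,|c|/4\}.\tag{2}$$
Sort $X$ by norm. Let $p_0$ be the first point at which the cumulative weight reaches $1-\mu$, and let $r=|p_0|$. Let $X_I$ and $X_O$ be the points before and after $p_0$. Then
$$\sum_{p\in X_I}w_p|p|\le a,\qquad w(X_O)\le\mu\le w(X_O)+w_{p_0}.\tag{3}$$
In particular, $r$ is a threshold at the origin.

**Definition 3.1 (Admissible queries and good pairs).** Let $\bar\mu=2\mu+(\log^2N)/N$. A query $(c,\lambda)$ is *admissible* if
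$$\big|r-|c|\big|\le\lambda\le r+|c|,\qquad\lambda\ge F(c),\qquad w(|p-c|>\lambda)\le\bar\mu .$$
For $Y\subseteq X$ and a linear space $V$ of functions on $Y$, let
$$\mathrm{err}(f,V)=\min_{g\in V}\Big(\sum_{p\in Y}w_p^2(f(p)-g(p))^2\Big)^{1/2}.$$
The pair $(Y,V)$ is *good* if both of the following hold.

- $|Y|=\Omega(N/\log N)$, $\dim V\le|Y|/40$, and $w_p\le12/N$ on $Y$.
- Every admissible query satisfies $\mathrm{err}(f_{c,\lambda},V)\le\tilde O(\delta(N))F(c)$.

**Lemma 3.2 (Inliers).** *If $|X_I|\ge N/3$, there is a good pair with $Y\subseteq X_I$.*

**Lemma 3.3 (Outliers).** *If $|X_O|\ge N/3$, there is a good pair with $Y\subseteq X_O$.*

We prove these in Sections 3.3 and 3.4. Together they yield the reduction step.

**Lemma 3.4 (One reduction step).** *There are weights $w'$ on $X$, of total $1$, that vanish on $\Omega(N/\log N)$ points and satisfy $F_{w'}(c)\in(1\pm\tilde O(\delta(N)))F(c)$ for all $c$.*

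### 3.1 Proof of the upper bound in Theorem 1.1

We use two known results. First, $M$ polynomials of bounded degree in a bounded number of real variables have $M^{O(1)}$ sign patterns [Mat02, Theorem 6.2.1]. The second is the partial coloring theorem.

**Theorem 3.5 (Lovett and Meka [LM12, Theorem 4]).** *Let $v_j\in\mathbb R^Y$ and $t_j\ge0$ be finitely many vectors and parameters with $\sum_je^{-t_j^2/16}\le|Y|/16$. Then some $x\in[-1,1]^Y$ has at least half its coordinates in $\{\pm1\}$ and satisfies $|\langle x,v_j\rangle|\le t_j|v_j|$ for all $j$.*

The original gives coordinates arbitrarily close to $\pm1$. The form above follows by compactness.

*Proof of Lemma 3.4.* Take a good pair from Lemma 3.2 or 3.3. Add the constant function and $f_{0,r}$ to $V$.

*Finitely many constraints.* For an admissible query with $c\ne0$, let $\varphi=(f_{c,\lambda}-f_{0,r})/F(c)$. By (1) and (2), $|\varphi|\le4$. Call two queries equivalent if they agree on all the comparisons $\varphi(p)\le j/N^2$, for $p\in X$ and integers $|j|\le4N^2$.

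Treat $F(c)$ as an extra variable. Each comparison is then decided by the signs of $O(1)$ polynomials of degree at most two in $d+2$ variables. So there are $N^{O(1)}$ classes, and equivalent functions differ by at most $N^{-2}$. Likewise, there are $N^{O(1)}$ sets of the form $R=\{p\in X:|p-c|>\lambda\}$ with $c$ and $\lambda\geq 0$ arbitrary.

*Coloring.* Let $t=C\sqrt{\log N}$ with $C$ a large constant. Apply Theorem 3.5 to the following vectors on $Y$, where products are pointwise.

- $wg$ with parameter $0$, for each $g$ in a basis of $V$.
- $w(\varphi-g)$ with parameter $t$, for one $\varphi$ in each class and its best approximation $g\in V$.
- $w\mathbf 1_R$ with parameter $t$, for each $R$.

The sum in the hypothesis is at most $|Y|/40+3\le|Y|/16$. Replacing $x$ by $-x$ if necessary, at least $|Y|/4$ coordinates equal $-1$.

Set $w'_p=w_p(1+x_p)$ on $Y$ and $w'_p=w_p$ elsewhere. The total weight of $Y$ is unchanged. By (3), $r$ is still a threshold at the origin. The first two kinds of constraints give
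$$|G_{w'}(c,\lambda)-G_w(c,\lambda)|\le\delta'F(c)\quad\text{for all admissible }(c,\lambda),\tag{4}$$
where $\delta'=t\cdot\tilde O(\delta(N))+N^{-2}=\tilde O(\delta(N))$. For $c=0$ we have $\lambda=r$, and the difference is zero.

The third kind gives $w(R)\le w'(R)+t\sqrt{12w(R)/N}\le w'(R)+w(R)/2+6t^2/N$. Hence
$$w'(R)\le\mu\ \Longrightarrow\ w(R)\le\bar\mu.\tag{5}$$

*Comparing costs.* Fix $c$, and let $\lambda$ and $\lambda'$ be the thresholds of $w$ and $w'$ given by Lemma 2.3(b). The query $(c,\lambda)$ is admissible, so $F_{w'}(c)\ge G_{w'}(c,\lambda)\ge(1-\delta')F(c)$.

If $\lambda'<F(c)$, then $F_{w'}(c)\le\lambda'<F(c)$. Otherwise $(c,\lambda')$ is admissible by (5), and (4) gives $F_{w'}(c)=G_{w'}(c,\lambda')\le(1+\delta')F(c)$. ∎

*Proof of Theorem 1.1 (upper bound).* Start from $P$ and apply Lemma 3.4 until at most $N_0$ points remain. The support size lies in a range $[M,2M)$ for $O(\log M)$ steps. Also $\delta(sM)\le s^{-1/2}\delta(M)$ for $s\ge1$, since $\beta\le2$. Summing over $M=2^jN_0$, the relative errors total at most $\delta(N_0)\log^{O(1)}N_0$.

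We have $\delta(\Phi)\le2\varepsilon$ and $\Phi\le2\varepsilon^{-2}$. So for $N_0=C\Phi\log_2^C(2/\varepsilon)$ with $C$ large, the total is at most $\varepsilon/2$. The product of the distortions then lies in $1\pm\varepsilon$. ∎

### 3.2 Approximating hinges by linear spaces

A function defined on a subset is extended by zero when we add spaces. The first lemma is the usual duality between average and worst-case approximation.

**Lemma 3.6 (From average to worst case).** *Let $\mathcal F$ lie in a finite-dimensional Euclidean space. Suppose that every finitely supported distribution on $\mathcal F$ admits a subspace $V$ with $\dim V\le D$ and $\mathbb E\,\mathrm{dist}^2(f,V)\le\Delta$. Then some $V$ with $\dim V\le2D$ has $\mathrm{dist}^2(f,V)\le2\Delta$ for all $f\in\mathcal F$.*

*Proof.* The self-adjoint operators $0\preceq M\preceq I$ of trace at most $D$ form a compact convex set. It contains all orthogonal projections of rank at most $D$. By the minimax theorem, every finite subfamily admits such an $M$ with $\langle f,(I-M)f\rangle\le\Delta$ throughout. By compactness, one $M$ works for all of $\mathcal F$. Take the span of its eigenvectors with eigenvalue at least $1/2$. ∎

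Call $f:Y\to\mathbb R$ *$A$-regular with active set $S\subseteq Y$* if there is a map $\xi:Y\to\mathbb R^d$ such that $|\xi|\le A$, both $f$ and $\xi$ vanish outside $S$, and
$$f(p)\ge f(q)+\langle\xi(q),p-q\rangle-A|p-q|^2\qquad(p,q\in Y).\tag{6}$$
A convex $A$-Lipschitz function is $A$-regular with $S=Y$. So is a function $\ell$ on a cube whose gradient is bounded by $A$ and is $A$-Lipschitz. For such $\ell$, the hinge $\ell_+$ is $A$-regular with $S=\{\ell>0\}$ and $\xi=\mathbf 1_S\nabla\ell$.

**Lemma 3.7 (A random regular function).** *Let $Y$ be a finite subset of a ball of radius $O(1)$, with weights $v_p>0$. Let $(f,S)$ be a finitely supported random $O(1)$-regular function with its active set. For every $D\ge1$ and integer $L\ge0$, some space $V$ of dimension $O(D(L+1))$ satisfies*
$$\mathbb E\min_{g\in V}\sum_pv_p(f(p)-g(p))^2=O(D^{-3/d})\big(\mathbb E\,v(S)+2^{-L}v(Y)\big).$$

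*Proof.* Let $A$ be the regularity constant and $\eta=D^{-1/d}$. The *level* of $p$ is the largest $j\in\{0,\dots,L\}$ with $\Pr[p\in S]\le2^{-j}$. For points $p,q$ of level $j$, define
$$b(p,q)=f(p)-f(q)-\langle\xi(q),p-q\rangle,\qquad\chi=\mathbf 1[p\in S\text{ or }q\in S].$$
Then $\mathbb E\chi\le2^{1-j}$, $b(p,q)\ge-A\chi|p-q|^2$, and $b(p,q)+b(q,p)=\langle\xi(p)-\xi(q),p-q\rangle$.

As in Minty's parametrization of monotone maps [Min62], put $T(p)=2^j\mathbb E\,\xi(p)+(4A+1)p$. The three facts above give
$$\langle T(p)-T(q),p-q\rangle\ge|p-q|^2 .$$
The image of $T$ has diameter $O(1)$. Partition it into $O(D)$ sets of diameter at most $\eta$, and call their preimages *cells*.

If $p,q$ share a cell, then $|p-q|\le\eta$, and hence $|\mathbb E\xi(p)-\mathbb E\xi(q)|=O(2^{-j}\eta)$. Moreover,
$$|b(p,q)|\le\langle\xi(p)-\xi(q),p-q\rangle+3A\chi\eta^2 .$$
The right side is always $O(\eta)$, and its expectation is $O(2^{-j}\eta^2)$. Thus $\mathbb E\,b(p,q)^2=O(2^{-j}\eta^3)$.

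Let $V$ consist of the functions that are affine on every cell of every level. Fix a point $q$ in each cell, and approximate $f$ there by $f(q)+\langle\xi(q),p-q\rangle$. Summing over $p$ and using $2^{-j}\le2\Pr[p\in S]+2^{-L}$ proves the lemma. ∎

Let $\theta=2\alpha/\beta-1$. This equals $1$ for $d\le3$ and $\frac{d+3}{d(d-1)}$ for $d\ge4$. In all cases,
$$0\le\theta\le1,\qquad\theta\cdot\frac{d-1}2\le\frac{d+3}{2d}.\tag{7}$$

**Lemma 3.8 (Hinges with light support).** *Let $Y\subset[-1,1]^d$ be finite, with positive weights $w$ of total at most $1$. Let $1\le D\le N$ and $1/N\le\bar\mu\le1$. Let $\mathcal L$ be a family of $C^1$ functions on the cube, each satisfying the following with uniform constants.*

- *$\ell\le O(1)$, $|\nabla\ell|=O(1)$, and $\nabla\ell$ is $O(1)$-Lipschitz.*
- *$|\nabla\ell|=\Omega(1)$ wherever $\ell>0$.*
- *$w(\ell>0)\le\bar\mu$.*

*Then some space $V$ of dimension $O(D\log^2N)$ satisfies*
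$$\mathrm{err}(\ell_+,V)^2=O\big(\bar\mu^{1+\theta}D^{-1-3/d}\log N\big)\qquad\text{for all }\ell\in\mathcal L.$$

*Proof.* After scaling, assume $\ell\le1$. Fix a constant $A\ge1$ that bounds the gradients and their Lipschitz constants, and such that $|\nabla\ell|\ge1/A$ where $\ell>0$.

Let $\psi(p)=\sup_{\ell}\ell(p)$. For dyadic $h\in[N^{-2},1]$, let $Y_h=\{p:h/2<\psi(p)\le h\}$. The other points have $\psi\le N^{-2}$. Approximating by zero there contributes at most $\bar\mu^2N^{-4}$ to the squared error, which is within the bound. It remains to treat each of the $O(\log N)$ layers with dimension $O(D\log N)$ and squared error $O(\bar\mu^{1+\theta}D^{-1-3/d})$. Fix $h$.

**Step 1: Counting directions.** A *flag* is a pair $(p,u)$ with $p\in Y_h$ and $u=\nabla\ell(p)/|\nabla\ell(p)|$ for some $\ell$ with $\ell(p)>0$. Since $\ell\le h$ on $Y_h$, Taylor's inequality gives
$$\langle u,q-p\rangle\le A^2(h+|q-p|^2)\qquad(q\in Y_h).\tag{8}$$
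Partition the cube into subcubes of side $\Theta(\sqrt h)$. In each subcube, select a maximal set of flags whose directions are pairwise more than $\sqrt h$ apart. We claim that $O(h^{-(d-1)/2})$ flags are selected in total.

Let $t_0=1/(8A^2)$. The *tube* of $(p,u)$ is the $\sqrt h$-neighborhood of the segment $\{p+tu:t_0/2\le t\le t_0\}$. For two flags $(p,u),(q,u')$ and $t,t'\in[t_0/2,t_0]$, expanding the square and applying (8) twice gives
$$|p+tu-q-t'u'|^2\ge\tfrac12|p-q|^2+tt'|u-u'|^2-\tfrac h2 .$$
If the two tubes meet, it follows that $|p-q|$ and $|u-u'|$ are $O(\sqrt h)$. So each selected tube meets $O(1)$ others. The tubes have volume $\Omega(h^{(d-1)/2})$ and lie in a ball of radius $O(1)$. This proves the claim.

**Step 2: Thin boxes.** To a selected flag $(p_B,u_B)$ in a subcube $Q$, associate the *box*
$$B=\{q\in Y_h\cap Q:\ |\langle u_B,q-p_B\rangle|\le Ch\},$$
where $C$ is a large constant. Boxes are indexed by their flags and may overlap.

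Suppose that $\ell$ is positive at some point of $Y_h\cap Q$. Assign to $(\ell,Q)$ one box of $Q$ whose direction $u_B$ is within $\sqrt h$ of the direction of $\nabla\ell$ at that point. Throughout $Q$ we then have
$$\nabla\ell=su_B+O(\sqrt h)\quad\text{for some fixed }s\in[1/A,A].\tag{9}$$
Every $q\in Y_h\cap Q$ with $\ell(q)>0$ belongs to $B$. Indeed, (8) for $(p_B,u_B)$ gives $\langle u_B,q-p_B\rangle\le O(h)$. The flag of $\ell$ at $q$ has direction $u_B+O(\sqrt h)$, so (8) for that flag gives $\langle u_B,p_B-q\rangle\le O(h)$.

Define $f_{\ell,B}=\ell_+/h$ on $B$ if $B$ is assigned to $(\ell,Q)$, and $f_{\ell,B}=0$ otherwise. Then $\ell_+=h\sum_Bf_{\ell,B}$ on $Y_h$, with at most one nonzero term per subcube.

On $B$ use coordinates $\tilde q$ defined by $q=p_B+R_B\tilde q$, where $R_B$ scales $u_B$ by $h$ and $u_B^\perp$ by $\sqrt h$. In these coordinates $B$ has diameter $O(1)$. By (9), the gradient $R_B\nabla\ell/h$ is $O(1)$. Also $|p-q|^2\le h|\tilde p-\tilde q|^2$. Hence $f_{\ell,B}$ is $O(1)$-regular in these coordinates, with active set $\{f_{\ell,B}>0\}$.

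**Step 3: The weight of the layer.** For each $p\in Y_h$, choose $\ell_p$ with $\ell_p(p)>h/2$, and take the box assigned to $\ell_p$ in the subcube of $p$. Group the points by this box. Split each group into $O(1)$ parts of sufficiently small constant diameter in the coordinates of the box.

By (6), $\ell_p$ is positive on the whole part containing $p$. So each part has weight at most $\bar\mu$, and
$$W_h:=w(Y_h)\le\min\{1,O(\bar\mu h^{-(d-1)/2})\}=O\big((\bar\mu h^{-(d-1)/2})^\theta\big).\tag{10}$$

**Step 4: Approximation.** Let $D_h=Dh^{(d-1)/2}$. We claim that some $V_h$ of dimension $O(D\log N)$ satisfies, for all $\ell$,
$$\min_{g\in V_h}\sum_{p\in Y_h}w_p(\ell_+(p)-g(p))^2=O(\bar\mu h^2D_h^{-3/d})=O\big(\bar\mu h^{\frac{d+3}{2d}}D^{-3/d}\big).\tag{11}$$
If $D_h<1$, take $V_h=\{0\}$.

Otherwise, fix a finitely supported distribution on $\mathcal L$. Apply Lemma 3.7 to $f_{\ell,B}$ in each box, with parameters $D_h$ and $L=\lceil2\log_2N\rceil$, and add the resulting spaces. There are $O(D/D_h)=O(N)$ boxes, so the total dimension is $O(D\log N)$. For each $\ell$, the assigned boxes are disjoint, and their active sets have total weight at most $\bar\mu$. The expected error is therefore $O(h^2D_h^{-3/d}(\bar\mu+N\cdot N^{-2}))$. Lemma 3.6 now gives (11).

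Finally, add to $V_h$ the indicators of the at most $D$ points of $Y_h$ with $w_p>W_h/D$. This removes the error at those points. At the others, $w_p^2\le w_pW_h/D$. By (11), (10) and (7), the squared error on the layer is
$$O\big(W_h\,\bar\mu\,h^{\frac{d+3}{2d}}D^{-1-3/d}\big)=O(\bar\mu^{1+\theta}D^{-1-3/d}).\qquad∎$$

When $|c|$ is much smaller than $r$, we need coordinates adapted to a thin shell. The shell $\big||p|-r\big|\le\rho$ is covered by $2d$ rotated or reflected copies of the chart
$$p(x,y)=(r+\rho y)\frac{(x,1)}{\sqrt{1+|x|^2}},\qquad(x,y)\in[-1,1]^{d-1}\times[-1,1].$$
We assign each data point in the shell to one chart, taking $y=0$ if $\rho=0$.

**Lemma 3.9 (Shell coordinates).** *Let $r>0$, $0\le\rho\le r/4$ and $|c|\le r/4$. Then $|p(x,y)-c|=r+\rho y+e_c(x,y)$, where $e_c$ and its first and second derivatives are $O(|c|)$. Moreover, $\partial_y|p(x,y)-c|\ge\rho/2$.*

*Proof.* We have $e_c=rH(p/r,c/r)$, where $H(z,b)=|z-b|-|z|$. The function $H$ is smooth near the compact set $\{3/4\le|z|\le5/4,\ |b|\le1/4\}$ and vanishes when $b=0$. So $H$ and its first two derivatives in $z$ are $O(|b|)$. The map $(x,y)\mapsto p/r$ has bounded derivatives, which gives the first claim. The derivative in the second claim is at least $\rho(|p|-|c|)/(|p|+|c|)\ge\rho/2$. ∎

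### 3.3 Proof of Lemma 3.2: Inliers

Here $a,r>0$, since $X_I$ contains at least two distinct points. We write $f_{c,\lambda}=|p-c|-(|p-c|-\lambda)_+$ and approximate the two terms separately.

**Choosing $Y$ and approximating the distance.** This part gives the vanilla rate of [AS24], in the form that we need.

By (3), $\sum_{X_I}w_p(a+|p|)\le2a$. So at least half of $X_I$ satisfies $w_p(a+|p|)\le12a/N$. Split these points into $O(\log N)$ classes by the dyadic scale of $(a+|p|)/a$, with one final class for values at least $N^2$. Let $Y_0$ be the largest class, so that $|Y_0|=\Omega(N/\log N)$.

If $Y_0$ is the final class, its weights are at most $12N^{-3}$. Take $Y=Y_0$, and let $V_0$ be spanned by the function $|p|$. Then $\mathrm{err}(|p-c|,V_0)=O(N^{-2}|c|)$.

Otherwise, $Y_0$ lies in a ball of some radius $R$ and has weights $O(a/(RN))$. Let $K=100\binom{2d}d$. While at least half of $Y_0$ remains, remove a group of $K$ remaining points whose enclosing ball is as small as possible. Let $z_\Gamma$ and $t_\Gamma>0$ be the center and radius for group $\Gamma$. By the pigeonhole principle, $t_\Gamma=O(R|Y_0|^{-1/d})$.

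Let $Y$ be the union of the groups. Let $V_0$ consist of the functions that agree on each group with a polynomial of degree at most $d$. Then $|Y|\ge|Y_0|/2$ and $\dim V_0\le|Y|/100$.

On $\Gamma$, approximate $|p-c|$ by the constant $|z_\Gamma-c|$ if $|z_\Gamma-c|\le2t_\Gamma$. Otherwise use its Taylor polynomial of degree $d$ at $z_\Gamma$. In both cases the error at $p$ is
$$O\big(t_\Gamma\min\{1,(t_\Gamma/|p-c|)^d\}\big).$$

Consider the groups with $t<t_\Gamma\le2t$. All their points were present when the first of them was chosen, so a ball of radius $t$ contains fewer than $K$ of these points. Hence $O(2^{jd})$ of them lie within distance $2^jt$ of $c$. Their squared errors sum to $O(t^2\sum_{j\geq 0}2^{jd}2^{-2jd})=O(t^2)$.

Summing over dyadic $t$ and multiplying by the weight bound gives $\mathrm{err}(|p-c|,V_0)=O(a|Y_0|^{-1/d}/N)$. For either kind of class, (2) yields
$$\mathrm{err}(|p-c|,V_0)=\tilde O(N^{-1-1/d})F(c).\tag{12}$$

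**Approximating the hinge.** Let $D=N/\log^5N$. We divide the admissible queries into $O(\log N)$ families. Recall that $|p|\le r$ on $Y$.

*Case 1: $|c|>r/8$.* Then $\lambda\ge F(c)\ge r/32$. Define
$$\tilde\ell(p)=\begin{cases}|p-c|-\lambda&|p-c|\ge\lambda,\\ (|p-c|^2-\lambda^2)/(2\lambda)&|p-c|<\lambda.\end{cases}$$
Its positive part is the hinge. Its gradient $(p-c)/\max\{|p-c|,\lambda\}$ is $(1/\lambda)$-Lipschitz and has norm at most $1$, with equality where $\tilde\ell>0$. Also $\tilde\ell(p)\le|p|+r$, since $\lambda\ge|c|-r$. So Lemma 3.8 applies to the functions $\ell(z)=\tilde\ell(rz)/r$. Undoing the scaling multiplies the error by $r=O(F(c))$.

*Case 2: $|c|\le r/8$.* Since $\lambda\ge r-|c|$, the hinge is at most $2|c|$ on $Y$ and vanishes unless $|p|>r-2|c|$. If $r>N^2a$, these points have total weight $O(N^{-2})$ by (3). The zero function then has error $O(N^{-2})F(c)$.

Suppose instead that $r\le N^2a$. Among the scales $\rho=2^{-i}r$ with $2\le i\le2+2\log_2N$, assign the query to the smallest one with $\rho\ge2|c|$. Then $\rho\le\max\{4|c|,a\}=O(F(c))$, and the hinge vanishes on $Y$ outside the shell $\big||p|-r\big|\le\rho$. In each chart of this shell,
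$$\ell=\frac{|p(x,y)-c|-\lambda}\rho=y+\frac{e_c+r-\lambda}\rho$$
satisfies the hypotheses of Lemma 3.8, by Lemma 3.9. Undoing the scaling multiplies the error by $\rho$.

Let $V$ be the sum of $V_0$ and all these spaces. Its dimension is at most $|Y|/100+O(D\log^3N)\le|Y|/40$. By (12) and Lemma 3.8,
$$\mathrm{err}(f_{c,\lambda},V)=\tilde O\big(N^{-1-1/d}+\bar\mu^{\alpha/\beta}N^{-\frac{d+3}{2d}}\big)F(c).$$
Since $1/2\le\alpha/\beta\le1$, we have $\bar\mu^{\alpha/\beta}=\tilde O(\mu^{\alpha/\beta}+N^{-1/2})$. Also $\frac{d+3}{2d}\ge\frac1\beta$ and $\frac12+\frac{d+3}{2d}\ge1+\frac1d$. So the error is $\tilde O(\delta(N))F(c)$. ∎

### 3.4 Proof of Lemma 3.3: Outliers

Let $Y$ be the lighter half of $X_O$, so that $w_p\le6\mu/N$ on $Y$. Again let $D=N/\log^5N$. We put the constants in $V$, so it suffices to approximate
$$u(p)=\lambda-f_{c,\lambda}(p)=(\lambda-|p-c|)_+ .$$
On $Y$ we have $0\le u\le2|c|$, and $u(p)=0$ when $|p|-r>2|c|$. In particular we may assume $c\ne0$.

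Sort $Y$ by norm and consider its dyadic blocks of consecutive points. For a block $J$, let $s_J=\max_{p\in J}(|p|-r)$ and $D_J=|J|D/N$. We claim that some space $V_J$ of dimension $O(D_J)$ satisfies
$$\min_{g\in V_J}\sum_{p\in J}(u(p)-g(p))^2=O\big(|c|^2|J|\min\{1,D_J^{-3/d}\}\big)\tag{13}$$
for all admissible queries with $2|c|\ge s_J$.

If $D_J<1$, take $V_J=\{0\}$. Otherwise write $u/|c|=\ell_+-\ell$, where $\ell=(|p-c|-\lambda)/|c|$.

- If $|c|>r/8$, use the coordinates $p/(r+s_J)$. Since $r+s_J\le10|c|$, both $\ell$ and $\ell_+$ are convex and $10$-Lipschitz.
- If $|c|\le r/8$, use the shell charts with $\rho=s_J\le2|c|$. By Lemma 3.9, the first and second derivatives of $\ell$ are $O(1)$.

In each of these $O(1)$ coordinate systems, $\ell$ and $\ell_+$ are $O(1)$-regular. Lemma 3.7 with unit weights and $L=0$, followed by Lemma 3.6, proves (13).

Let $V$ be the sum of the constants and all $V_J$. Its dimension is $O(D\log N)\le|Y|/40$. For any query, the prefix $\{p\in Y:|p|-r\le2|c|\}$ is a disjoint union of $O(\log N)$ blocks with $s_J\le2|c|$, and $u$ vanishes on the rest of $Y$. Since $D_J\le D$,
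$$|J|\min\{1,D_J^{-3/d}\}\le(N/D)\max\{1,D^{1-3/d}\}.$$
Therefore
$$\mathrm{err}(u,V)=\tilde O\Big(\frac\mu N\max\{1,N^{\frac12-\frac3{2d}}\}\Big)|c|=\tilde O(\mu N^{-1/\beta})F(c).$$
This is $\tilde O(\delta(N))F(c)$, because $\alpha\le\beta$. ∎

### 3.5 Proof of the lower bound in Theorem 1.1

We may assume that $\varepsilon$ is below a small constant, since otherwise $\Phi=O(1)$. It suffices to prove a lower bound for each term of $\Phi$ separately.

**Lemma 3.10 (Counting).** *Let $P_z$, $z\in\{\pm1\}^T$, be datasets supported on a common set of $O(T)$ locations. Let $\mathcal Q$ be a family of centers carrying a measure of total mass $O(T)$. Suppose that all locations and centers have norm $O(1)$, and that*
$$F_{P_z}=F_0+\sum_{s=1}^Tz_sa_s\quad\text{on }\mathcal Q.$$
*Suppose also that some $\gamma>0$ and $\phi_1,\dots,\phi_T\in L^2(\mathcal Q)$ satisfy*
$$\|a_s\|=O(\gamma),\qquad\langle a_s,\phi_s\rangle=\Omega(\gamma),\qquad\Big\|\sum_sq_s\phi_s\Big\|=O(|q|)\quad(q\in\mathbb R^T).\tag{14}$$
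*There is a constant $\kappa\in(0,1)$ such that, if $\varepsilon\le\kappa\gamma$, some $P_z$ requires coresets of size $\Omega(T/\log(T/\varepsilon))$.*

*Proof.* Suppose that every $P_z$ has a coreset of size at most $N\le T$. Round its weights to multiples of $1/\lceil N/\varepsilon\rceil$, keeping their total. By Lemma 2.3(a), this changes its cost on $\mathcal Q$ by $O(\varepsilon)$. Let $H_z$ be the rounded cost minus $F_0$. The functions $H_z$ form a set $\mathcal H$ of size $(T/\varepsilon)^{O(N)}$, and $\|H_z-\sum_sz_sa_s\|=O(\varepsilon\sqrt T)$.

Let $UH=(\langle H,\phi_s\rangle)_s\in\mathbb R^T$. By the last condition in (14), $U$ has operator norm $O(1)$. For uniformly random $z$ and small $\kappa$,
$$\mathbb E\langle z,UH_z\rangle\ge\sum_s\langle a_s,\phi_s\rangle-O(\varepsilon T)=\Omega(\gamma T),\qquad\mathbb E|UH_z|^2=O(\gamma^2T).$$
By Cauchy–Schwarz,
$$\mathbb E\max_{H\in\mathcal H,\ UH\ne0}\Big\langle z,\frac{UH}{|UH|}\Big\rangle^2=\Omega(T).$$
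Hoeffding's inequality and a union bound show that the left side is $O(\log(2|\mathcal H|))=O(N\log(T/\varepsilon))$. ∎

**Storing a bit.** Let $k=d+2$. A *site* $s$ consists of locations $p_{s,0},\dots,p_{s,k}$. Given an integer $g\ge1$, we place $g\binom ki$ points at $p_{s,i}$ for each $i$ with $(-1)^i=z_s$. This uses $2^{k-1}g$ points for either sign. If $c$ has a threshold $\lambda$ that does not depend on $z$, then Lemma 2.3(a) gives the form required by Lemma 3.10, with
$$a_s(c)=\frac g{2n}\sum_{i=0}^k(-1)^i\binom ki f_{c,\lambda}(p_{s,i}).\tag{15}$$

**The term $\varepsilon^{-d/(d+1)}$.** For $m=0$, a bound of this order is due to [AS24]. We prove it for every $m\le n/4$.

Let $K=\lfloor(\kappa/\varepsilon)^{1/(d+1)}\rfloor$ and $g=\lfloor n/(2^kK^d)\rfloor\ge1$. Use the $T=K^d$ sites $s\in\{0,\dots,K-1\}^d$, with $p_{s,i}=(s+(i-1)e_d)/K$. Let $\mathcal Q$ be the set of centers $s/K$ with counting measure, and let $\phi_s$ be the indicator of $s/K$.

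At least $n/2$ points remain. Put them at one location of norm $4(\sqrt d+k)$. For each center this is the farthest location, and its distance is a threshold. Hence
$$a_s(s'/K)=\frac g{2nK}\,\Psi(s-s'),\qquad\Psi(v)=\sum_i(-1)^i\binom ki|v+(i-1)e_d|.$$
Here $\Psi(0)=2$. Since $\Psi$ is a $k$-th difference of the norm, $|\Psi(v)|=O((1+|v|)^{1-k})$, which is square-summable over $\mathbb Z^d$. So (14) holds with $\gamma=K^{-d-1}$. Lemma 3.10 gives the bound $\Omega(\varepsilon^{-d/(d+1)}/\log(2/\varepsilon))$.

**The term $\mu/\varepsilon$ for $d\le3$.** We recall the argument of [FHY25]. Let $b=\lceil2\varepsilon n\rceil$. On a line, put $b$ points at $\varepsilon^{-i}$ for each $1\le i\le\lfloor m/b\rfloor$, and put the rest at $0$. At $c=\varepsilon^{-i}$ we have $F_P(c)\le(1-\mu)(1-2\varepsilon)c$. A weighted subset omitting this location has cost at least $(1-\mu)(1-\varepsilon)c>(1+\varepsilon)F_P(c)$. So a coreset has at least $\max\{1,\lfloor m/b\rfloor\}=\Omega(\mu/\varepsilon)$ points.

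**The term $\mu^\alpha\varepsilon^{-\beta}$ for $d\ge4$.** Assume $\mu>0$.

*Step 1: Inverted coordinates.* For $x,b\in\mathbb R^{d-1}$ and $y,t\in\mathbb R$, all of norm at most $1/10$, define
$$p^*=(x,\,1+|x|^2+y),\qquad p(x,y)=\frac{p^*}{|p^*|^2},\qquad c(b,t)=\frac{(-2b,\,1)}{2(1-|b|^2+t)}.$$
Then $|p|>0.8$ and $|c|<0.6$, so $|p-c|$ is smooth in all the parameters. The identity $|p-c|^2-|c|^2=|p|^2(1-2\langle p^*,c\rangle)$ gives
$$|p-c|-|c|=M\cdot(t-y-|x-b|^2),\qquad M=\frac{|p|^2}{(1-|b|^2+t)(|p-c|+|c|)}.\tag{16}$$
The factor $M$ is smooth and lies between two positive constants.

*Step 2: The instance.* Let $J=\lfloor1/(2\mu)\rfloor$ and $h=\kappa_0\mu^{2/(d-1)}$. Choose points $x_1,\dots,x_J\in\mathbb R^{d-1}$ of norm at most $1/20$ and at pairwise distance at least $C_0\sqrt h$. Here $C_0$ is a large constant. The constant $\kappa_0\le1$ is then taken small enough that these points exist and all parameters below have norm at most $1/10$.

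Let $K=\lfloor(\kappa\mu h/\varepsilon)^{2/(d+3)}\rfloor$, and note that $\alpha=\beta\frac{d+1}{d-1}-1$. If $K=0$, then $\mu=O(\varepsilon^{(d-1)/(d+1)})$. In that case $\mu^\alpha\varepsilon^{-\beta}=O(\varepsilon^{-(d-1)/(d+1)})$, and the first lower bound suffices. So assume $K\ge1$.

The sites are triples $s=(j,u,v)$ with $1\le j\le J$, $u\in\{0,\dots,K-1\}^{d-1}$ and $v\in\{0,\dots,K-1\}$. We call $j$ the *cap* of the site. The number of sites is
$$T=JK^d=\Theta(\mu^\alpha\varepsilon^{-\beta}).$$
Their locations are
$$p_{s,i}=p\Big(x_j+\frac{\sqrt h\,u}K,\ \ h\Big(\frac{v+i}K-\frac{|u|^2}{K^2}\Big)\Big).$$
Let $g=\lfloor m/(2^{k-1}K^d)\rfloor$. We have $g\ge1$, because $K^d\le(\mu/\varepsilon)^2$ and $n\ge2^k\varepsilon^{-2}$. Each cap holds at most $m$ points. Put the remaining points, at least $n/2$ of them, at the origin.

The centers are indexed by a cap $j'$, a vector $\zeta\in[0,1]^{d-1}$ and a number $\tau\in[-d,k+1]$:
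$$c=c\big(x_{j'}+\sqrt h\,\zeta/2,\ \ h(\tau+|\zeta|^2/4)\big).$$
For each $j'$ we use the measure $K^d\,d\zeta\,d\tau$. The total mass is $O(T)$.

*Step 3: The functions $a_s$.* If $j\ne j'$, then $t-y-|x-b|^2<0$, by the choice of $C_0$. So by (16), only points of cap $j'$ can be farther than $|c|$ from $c$. They have weight at most $\mu$, while the origin has weight at least $1/2$. Thus $|c|$ is a threshold for every $z$, and (15) applies.

If $j=j'$, direct substitution for $p_{s,i}$ gives
$$t-y-|x-b|^2=\frac hK(\omega-i),\qquad\text{where }\omega=K\tau+\langle u,\zeta\rangle-v .$$
The *band* of $s$ is the set of centers with $j'=j$ and $0\le\omega\le k$. For each $\zeta$, the range of $\tau$ covers this whole interval of $\omega$, so the band has measure $kK^{d-1}$. Let
$$\Lambda(\omega)=\sum_i(-1)^i\binom ki(\omega-i)_+ .$$
This function is bounded, is supported on $[0,k]$, and equals $\omega$ on $[0,1]$.

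Outside the band, either all locations of $s$ are truncated or none are. The sum in (15) is then a $k$-th difference, with step $h/K$, of a smooth function of $y$. Inside the band, $f_{c,|c|}(p_{s,i})=|p_{s,i}-c|-\frac hKM_i(\omega-i)_+$, where $M_i=M_0+O(h/K)$ is the factor from (16). Therefore
$$a_s=\begin{cases}-\dfrac{gh}{2nK}\big(M_0\Lambda(\omega)+O(h)\big)&\text{on the band},\\[8pt] O\big(\tfrac gn(h/K)^k\big)&\text{elsewhere}.\end{cases}$$
The constants here do not depend on $\kappa_0$.

Let $\phi_s=-K^{-(d-1)/2}\Lambda(\omega)$ on the band and $\phi_s=0$ elsewhere. Let $\gamma=\mu hK^{-(d+3)/2}$. Since $g/n=\Theta(\mu K^{-d})$, we get $\langle a_s,\phi_s\rangle=\Omega(\gamma)$ when $\kappa_0$ is small.

The band contributes $O(\gamma^2)$ to $\|a_s\|^2$. The other centers contribute $O(\gamma^2Jh^{2k-2}K^{3-2k})$, which is $O(\gamma^2)$ because $J\le h^{-(d-1)/2}$. This proves the first two conditions in (14).

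*Step 4: The last condition in (14).* Functions $\phi_s$ from different caps have disjoint supports, so consider one cap. Given coefficients $q_{u,v}$, define
$$Z(\sigma,\eta)=\sum_{u,v}q_{u,v}e^{2\pi\mathrm i(\langle u,\sigma\rangle-v\eta)},\qquad W(\eta)=\int_{[0,1]^{d-1}}|Z(\sigma,\eta)|^2\,d\sigma .$$
The function $W$ has period $1$, and $\int_0^1W=|q|^2$. Apply Plancherel's theorem in the variable $K\tau$. Then substitute $\sigma=\eta\zeta$ and use the periodicity of $Z$. This gives
$$\Big\|\sum_sq_s\phi_s\Big\|^2=\int_{\mathbb R}|\hat\Lambda(\eta)|^2\int_{[0,1]^{d-1}}|Z(\eta\zeta,\eta)|^2\,d\zeta\,d\eta\le\int_{\mathbb R}|\hat\Lambda(\eta)|^2\Big(1+\frac1{|\eta|}\Big)^{d-1}W(\eta)\,d\eta .$$
We have $|\hat\Lambda(\eta)|=|2\sin\pi\eta|^k/(2\pi\eta)^2$. Since $k=d+2$, the factor multiplying $W$ is $O((1+\eta^2)^{-2})$. So the integral is $O(|q|^2)$.

Finally, $\varepsilon\le\kappa\gamma$ by the choice of $K$. Lemma 3.10 gives the bound $\Omega(\mu^\alpha\varepsilon^{-\beta}/\log(2/\varepsilon))$, which completes the proof of Theorem 1.1. ∎

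## 4 Optimal dimension-free coreset size

All constants in this section are absolute. Line 2 of the algorithm is the outlier sampling of [FHY25]. Line 3 is sensitivity sampling [FL11], rescaled to preserve the inlier weight exactly.

**Algorithm 1 (Coreset construction for general $d$).**

*Input:* $P$, $m$, $\varepsilon$, and a $3$-approximate center, taken as the origin. Let $N=\lceil C\varepsilon^{-2}\rceil$ for a large constant $C$. If $n\le2N$, return $P$.

1. Let $P_I$ be the $n-m$ points of smallest norm, and let $P_O=P\setminus P_I$. Let $r$ and $\bar r$ be the largest and the average norm in $P_I$.
2. If $m>0$, draw $N$ independent uniform samples from $P_O$, each with weight $\mu/N$.
3. Let $\omega(p)=2\bar r/(\bar r+|p|)$, or $\omega\equiv1$ if $\bar r=0$. Draw $p_1,\dots,p_N$ independently from $P_I$, choosing $p$ with probability $1/(|P_I|\omega(p))$. Give $p_i$ weight $(1-\mu)\omega(p_i)/\sum_j\omega(p_j)$.
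4. Return the union of the two weighted samples.

Consider the class
$$\mathcal F_r=\big\{(f_{c,\lambda}-f_{0,r})/|c|\ :\ c\ne0,\ \lambda\ge0,\ |\lambda-r|\le|c|\big\}.$$
By (1), its members are bounded by $1$ in absolute value. The next lemma is proved in Section 4.1.

**Lemma 4.1 (Complexity of the increments).** *Let $p_1,\dots,p_N\in\mathbb R^d$ and $\omega_1,\dots,\omega_N\in[0,2]$, and let $\sigma_i$ be independent uniform signs. Then*
$$\mathbb E\sup_{\varphi\in\mathcal F_r}\Big|\sum_i\sigma_i\omega_i\varphi(p_i)\Big|=O(\sqrt N).$$

*Proof of Theorem 1.2 (upper bound).* We first find the input center. At least half of the inliers of an optimal center lie within twice their average distance from it. Each such point is a $3$-approximate center, by the triangle inequality. A random data point is one of them with probability at least $3/8$, so the best of seven succeeds with probability at least $0.95$. With linear-time selection and alias sampling, this step and Algorithm 1 take $O(nd)$ time.

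Let $\eta=\varepsilon/28$ and $Z=\frac1N\sum_i\omega(p_i)$. Then $Z$ has mean $1$ and variance at most $1/N$. By symmetrization, Lemma 4.1 and Markov's inequality, the following hold together with probability at least $0.95$ when $C$ is large.

- $|Z-1|\le\eta$.
- For all $\varphi\in\mathcal F_r$, the value $\frac1N\sum_i\omega(p_i)\varphi(p_i)$ is within $\eta$ of the mean of $\varphi$ on $P_I$.
- If $m>0$, then for all $\varphi\in\mathcal F_r$, the mean of $\varphi$ on the outlier sample is within $\eta$ of its mean on $P_O$.

Let $w$ be the output weights. Dividing by $Z$ changes the inlier estimate by at most $|Z-1|$. So $w$ preserves the mean of every $\varphi\in\mathcal F_r$ on $P$ within $2\eta$.

The function $f_{0,r}$ is constant on $P_O$ and equals $|p|$ on $P_I$. Since $\omega(p)|p|=\bar r(2-\omega(p))$, the weighted average norm of the inlier sample is $\bar r(2-Z)/Z$. This is within $4\eta\bar r$ of $\bar r$. As $F_P(0)=(1-\mu)\bar r$, we obtain
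$$|G_w(c,\lambda)-G_P(c,\lambda)|\le2\eta|c|+4\eta F_P(0)\qquad\text{whenever }|\lambda-r|\le|c| .$$
We have $F_P(0)\le3F_P(c)$, and so $|c|\le8F_P(c)$ by Lemma 2.3(c). The right side is therefore at most $28\eta F_P(c)=\varepsilon F_P(c)$.

Finally, $r$ is a threshold at the origin for both $P$ and $w$. By Lemma 2.3, each of the two costs is the maximum of its $G$ over $|\lambda-r|\le|c|$. Hence $|F_w(c)-F_P(c)|\le\varepsilon F_P(c)$. ∎

### 4.1 Proof of Lemma 4.1: Complexity of the increments

For a class $\mathcal F$, write $\mathcal R(\mathcal F)=\mathbb E\sup_{f\in\mathcal F}|\sum_i\sigma_i\omega_if(p_i)|$.

**Monotone functions.** For fixed reals $t_1,\dots,t_N$, let $M$ be the supremum of $|\sum_i\sigma_i\omega_i\phi(t_i)|$ over monotone $\phi:\mathbb R\to[-1,1]$. Sort the $t_i$ and sum by parts. This bounds $M$ by three times the largest absolute partial sum of the $\sigma_i\omega_i$. Doob's inequality gives
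$$\mathbb E M^2=O(N).\tag{17}$$

**Distance increments.** Let $\Delta_c(p)=(|p-c|-|p|)/|c|\in[-1,1]$. For a standard Gaussian vector $g$, we have $|v|=\sqrt{\pi/2}\,\mathbb E_g|\langle g,v\rangle|$. The function $t\mapsto|t-b|-|t|$ is monotone and bounded in absolute value by $|b|$. Let $M_g$ be the supremum above for $t_i=\langle g,p_i\rangle$. Then
$$\Big|\sum_i\sigma_i\omega_i\Delta_c(p_i)\Big|\le\sqrt{\frac\pi2}\ \mathbb E_g\Big[\frac{|\langle g,c\rangle|}{|c|}M_g\Big]\le\sqrt{\frac\pi2}\,\big(\mathbb E_gM_g^2\big)^{1/2}.$$
The last expression does not depend on $c$. By (17) and Jensen's inequality, $\mathcal R(\{\Delta_c\})=O(\sqrt N)$.

**Truncation.** Put $\tau=(\lambda-r)/|c|\in[-1,1]$ and $s=(|p|-r)/|c|$. The corresponding member of $\mathcal F_r$ is
$$\varphi=\min\{\Delta_c+s,\tau\}-\min\{s,0\}.$$
This equals $\tau$ when $s\ge2$, and $\Delta_c$ when $s\le-2$. So it is unchanged if we replace $s$ by its clipping $\bar s$ to $[-2,2]$. Hence
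$$\varphi=\tfrac12(\Delta_c+\bar s+\tau)-\tfrac12|\Delta_c+\bar s-\tau|-\min\{\bar s,0\}.$$
Each of $\bar s$, $\tau$ and $\min\{\bar s,0\}$ is a monotone function of $|p|$, bounded by $2$ in absolute value. By (17), the three classes have $\mathcal R=O(\sqrt N)$.

The contraction inequality [LT91, Theorem 4.12] gives $\mathcal R(\{|f|:f\in\mathcal F\})\le2\mathcal R(\mathcal F)$. Since $\mathcal R$ is subadditive, the lemma follows. ∎

### 4.2 Proof of the lower bound in Theorem 1.2

Let $D\geq 2$ be even, with $D\le\min\{n,d\}$ and $D<\varepsilon^{-2}/256$. If no such $D$ exists, the bound is trivial. Spread $n$ points as evenly as possible over $e_1,\dots,e_D$.

Suppose that a coreset $w$ uses at most $D/2$ locations. Let $c$ have coordinate $D^{-1/2}$ on a set of $D/2$ indices containing these locations, and $-D^{-1/2}$ on the other $D/2$ indices. All distances from the data to $\pm c$ take one of the two values $\sqrt{2\pm2D^{-1/2}}$. These differ by some $\Delta\ge D^{-1/2}$.

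We have $F_w(-c)-F_w(c)=(1-\mu)\Delta\ge3\Delta/4$. The two halves of $P$ differ in size by at most $D/2\le n/2$, so $|F_P(-c)-F_P(c)|\le\Delta/2$. Since $F_P(\pm c)\le2$, the coreset property forces $\Delta/4\le4\varepsilon$. This contradicts the choice of $D$. ∎

## 5 Conclusion and future work

For $n\ge4m$, we have determined the coreset size for robust geometric median up to logarithmic factors in every fixed dimension, and up to a constant in high dimension. The range $1\ll d\ll\varepsilon^{-2}$ is not settled by our results, and we do not treat $m>n/4$ or more than one center. It would also be useful to attain the size in Theorem 1.1 in near-linear time and to remove its logarithmic factors.
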